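\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[2]{\Vert #1\Vert_{#2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\Div}{div}
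\DeclareMathOperator{\curl}{curl}
\allowdisplaybreaks

\begin{document}

\title[Stationary Navier--Stokes equations]{Stationary Navier--Stokes equations in high dimensions: large solutions regular up to the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the stationary Navier--Stokes equations with large forces in a smooth bounded domain of arbitrary dimension $d\geq5$. First, for every bounded force and every $\varepsilon>0$, we construct a solution which is $C^{1,\alpha}$ up to the boundary, is tangent to the boundary, satisfies the no-slip condition outside a set of area at most $\varepsilon$, and obeys the energy inequality up to $\varepsilon$. Second, under a slip boundary condition, we prove solvability in $W^1_q$ for distributional forces of any size when $q>d-2$ and $q\geq4$. This result also covers the torus. Third, we obtain H\"older continuous solutions under a stick--slip law with any bounded threshold.
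\end{abstract}

\maketitle

\section{Introduction}

We study the existence of regular solutions to the stationary Navier--Stokes equations
\begin{equation}\label{eq:NS}
-\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \Div u=0\qquad\text{in }\Omega .
\end{equation}
Here $\Omega$ is a smooth bounded domain of dimension $d\geq5$ with boundary $\Gamma$ and outward unit normal $n$, $u$ is the velocity, $p$ is the pressure, and $f$ is a given force. No smallness is assumed. Repeated indices are summed.

Under the no-slip condition $u=0$ on $\Gamma$, Leray's method gives a weak solution of finite energy in every dimension. Such solutions are regular when $d\leq4$; for $d=4$, see Gerhardt \cite{G79} and Giaquinta--Modica \cite{GM82}. When $d\geq5$, the energy is supercritical. Partial regularity is known for $d=5,6$ (see \cite{S88,K04,DS12,LW21}), and Farwig--Sohr \cite{FS09} obtained regular solutions in all dimensions for small data. For large data, it is a long-standing question whether at least one regular solution exists.

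This question has been answered when there is no boundary. Struwe \cite{S95} treated $\R^5$ and the five-dimensional torus. Frehse--R\r{u}\v{z}i\v{c}ka \cite{FR95a,FR95b} treated the torus for $d\leq15$, and Li--Yang \cite{LY22} treated $\R^d$ for $d\leq15$. Very recently, Wang--Yang \cite{WY26} removed the restriction on the dimension for bounded forces in both settings. See Gui--Liu--Wang--Xie \cite{GLWX26} and Ma \cite{M26} for homogeneous solutions with locally Lipschitz forces. For the Dirichlet problem, Frehse--R\r{u}\v{z}i\v{c}ka \cite{FR94a,FR94b,FR95a,FR96} constructed solutions which are regular in the \emph{interior} when $d=5,6$. None of these large data results gives regularity at the boundary.

The difficulty can be seen from the head pressure $\theta=p+|u|^2/2$, on which all of these constructions rely. Let
\[
\omega_{ij}=D_iu^j-D_ju^i\qquad\text{and}\qquad \sigma(u)^j=n^i\omega_{ij}
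\]
be the vorticity matrix and the wall vorticity. The latter equals the wall shear stress on flat parts of $\Gamma$ and at the points where $u=0$ (see Appendix \ref{sec:app}). If $u\cdot n=0$ on $\Gamma$, then
\begin{equation}\label{eq:head}
\left\{\begin{alignedat}{2}
-\Delta\theta+u\cdot\nabla\theta&=-\sum_{i<j}\omega_{ij}^2+f\cdot u-\Div f&&\quad\text{in }\Omega,\\
\partial_n\theta&=-\Div_\Gamma\sigma(u)+\sigma(u)\cdot u+f\cdot n&&\quad\text{on }\Gamma.
\end{alignedat}\right.
\end{equation}
In the absence of a boundary, one bounds $\theta$ from above by using the sign of the vorticity term. A wall, however, acts as a source of $\theta$, and this source contains a derivative of the wall stress. Even a bounded stress does not give an upper bound for $\theta$. The same problem occurs in the interior if $f=\Div F$ and $F$ is only bounded.

We prove an a priori estimate which allows such sources, and we draw three conclusions from it in every dimension $d\geq5$. Theorem \ref{thm:A} gives, for every bounded force, solutions of \eqref{eq:NS} which are $C^{1,\alpha}$ up to the boundary, have uniformly bounded energy, and satisfy the no-slip condition outside a set of arbitrarily small area. Theorem \ref{thm:B} gives solvability in $W^1_q$ for forces of any size in the corresponding space of order $-1$, under the slip condition $u\cdot n=0$, $\sigma(u)=0$ or on the torus. It extends the periodic theorem of \cite{WY26} from bounded forces to distributions. Theorem \ref{thm:C} treats a stick--slip law, which on flat walls is the condition of friction type of Fujita \cite{F94}. For this condition, $W^2_2$-regularity for the Stokes system in dimensions two and three is due to Saito \cite{S04}.

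We emphasize that we do not remove the exceptional set in Theorem \ref{thm:A}. Boundary regularity under the no-slip condition on all of $\Gamma$ remains open.

\subsubsection*{Outline of the proofs}
The main step is Theorem \ref{thm:apriori}, which bounds the $W^1_q$-norm of a solution by its energy and a negative norm of the force. Following Dong--Kwon \cite{DK24}, we pull back the velocity as a one-form by a chart that preserves the normal direction, and then reflect it. This turns boundary points into interior points for a Lipschitz metric. The weighted pressure identity of Frehse--R\r{u}\v{z}i\v{c}ka \cite{FR94a,FR95b}, taken with the endpoint weight as in \cite{WY26}, then bounds the critical Morrey norm $M$ of $|u|^2+|\theta|$ by the Newtonian potential of $\theta_+$.

To estimate this potential, we let $H\geq0$ solve an adjoint drift--diffusion problem, as in the duality method of \cite{FR94a}, and test the momentum equation with
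\[
V=Hu+\nabla H .
\]
A rough force pairs with $DV$, which contains $D^2H$ and $HDu$. We do not estimate these two terms separately. Instead, we observe that $\Div V$ is given by the equation for $H$, and that $\curl V$ contains no second derivatives of $H$ and involves $Du$ only through $H\omega$. The term $H\omega$ is absorbed by the vorticity term in \eqref{eq:head}, and the rest is controlled by an entropy estimate for $H$. Since $q<\infty$, the div--curl inequality in $L_{q'}$ applies. It gives $r^{2-d}\int_{B_r}\theta_+\leq NMr^\delta$ for some $\delta>0$ (Lemma \ref{lem:key}), and this closes the estimate of $M$. Finally, we show that the Morrey norm is small at small scales.

For Theorem \ref{thm:A}, we construct a feedback law on the wall. The wall stress that it exerts is bounded, does almost no positive work, and brings the fluid to rest outside a small set (Lemma \ref{lem:feedback}). The bound on the work gives the energy estimate, and the bound on the stress allows us to use Theorem \ref{thm:apriori}. The construction combines a dissipative smoothing with a Lusin-type truncation in the spirit of Acerbi--Fusco \cite{AF84}.

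\subsubsection*{Organization}
Section \ref{sec:main} contains the notation and the main theorems. Linear estimates, the reflection, and two inequalities in Morrey spaces are collected in Section \ref{sec:prelim}. The a priori estimate is proved in Section \ref{sec:apriori}. We prove Theorem \ref{thm:A} in Section \ref{sec:A}, and Theorems \ref{thm:B} and \ref{thm:C} in Section \ref{sec:BC}. Appendix \ref{sec:app} compares the wall vorticity with the shear stress.

\section{Notation and main results}\label{sec:main}

\subsection{Notation}
We write $A\lesssim B$ if $A\leq NB$, where the dependence of the constant $N$ is specified in each section. We set $s'=s/(s-1)$, $\norm{\cdot}{s}=\norm{\cdot}{L_s(\Omega)}$, and $\theta_\pm=\max\{\pm\theta,0\}$. The intersection of $\Omega$ with the ball of radius $r$ centered at $x$ is denoted by $\Omega_r(x)$. The area of $E\subset\Gamma$ is $|E|$. For a vector field $v$, let $(\curl v)_{ij}=D_iv^j-D_jv^i$. For skew-symmetric matrices, let $\langle\Theta,\Theta'\rangle=\sum_{i<j}\Theta_{ij}\Theta'_{ij}$ and $|\Theta|^2=\langle\Theta,\Theta\rangle$. We define
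\begin{gather*}
\V_s=\{v\in W^1_s(\Omega)^d: v\cdot n=0\text{ on }\Gamma\},\qquad \Z_s=\{v\in\V_s:\Div v=0\},\\
\cH=\{v\in\Z_2:\curl v=0\},\qquad \X_s=\Big\{v\in\Z_s:\int_\Omega v\cdot h\,dx=0\text{ for all }h\in\cH\Big\}.
\end{gather*}
The space $\cH$ is finite dimensional and consists of smooth fields. It is trivial if $\Omega$ is simply connected.

Let $q>d/2$ and $\ell\in\V_{q'}^*$. A pair $(u,p)\in\Z_q\times L_q(\Omega)$ is called a \emph{solution with force $\ell$} if $\int_\Omega p\,dx=0$ and
\begin{equation}\label{eq:weak}
\int_\Omega\big(\langle\curl u,\curl\varphi\rangle-u^iu^jD_i\varphi^j-p\Div\varphi\big)\,dx=\ell(\varphi)\qquad\text{for all }\varphi\in\V_{q'}.
\end{equation}
If $\ell(\varphi)=\int_\Omega f\cdot\varphi\,dx+\int_\Gamma\tau\cdot\varphi\,dS$ with $\tau$ tangential, then \eqref{eq:weak} is the weak form of \eqref{eq:NS} with
\begin{equation}\label{eq:BC}
u\cdot n=0\quad\text{and}\quad\sigma(u)=\tau\quad\text{on }\Gamma.
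\end{equation}
We identify a field $h\in\cH$ with the functional $\varphi\mapsto\int_\Omega h\cdot\varphi\,dx$.

\subsection{Main results}
The following assumption is in force throughout the paper.

\begin{assumption}\label{assump}
We have $d\geq5$, and $\Omega$ is a connected open subset of a $d$-dimensional flat torus whose boundary $\Gamma$ is of class $C^\infty$ or empty.
\end{assumption}

This covers smooth bounded domains in $\R^d$, periodic channels, and the torus itself. Our first theorem is about the Dirichlet problem.

\begin{theorem}\label{thm:A}
Let $\Omega\subset\R^d$ be a smooth bounded domain, $f\in L_\infty(\Omega)^d$, $\alpha\in(0,1/d)$, and $\varepsilon\in(0,1)$. Then \eqref{eq:NS} has a solution $(u,p)\in C^{1,\alpha}(\overline\Omega)^d\times C^\alpha(\overline\Omega)$ such that $u\cdot n=0$ on $\Gamma$,
\[
\big|\{x\in\Gamma:u(x)\neq0\}\big|\leq\varepsilon,\qquad\text{and}\qquad\int_\Omega|Du|^2\,dx\leq\int_\Omega f\cdot u\,dx+\varepsilon .
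\]
Moreover, $u\in W^2_{s,\mathrm{loc}}(\Omega)^d$ for all $s<\infty$, and $\norm{u}{W^1_2(\Omega)}\leq N(\Omega,\norm{f}{2})$.
\end{theorem}

The second theorem allows distributional forces.

\begin{theorem}\label{thm:B}
Let $q\in[4,\infty)$, $q>d-2$, and $\ell\in\V_{q'}^*$. Then there exist $h\in\cH$ and a solution $(u,p)\in\X_q\times L_q(\Omega)$ with force $\ell+h$. Moreover,
\[
\norm{u}{W^1_q(\Omega)}+\norm{p}{q}+\norm{h}{2}\leq N(d,q,\Omega,\Vert\ell\Vert).
\]
\end{theorem}

In the third theorem, the fluid adheres to the wall wherever the wall vorticity is below a given threshold $k$.

\begin{theorem}\label{thm:C}
Let $f\in L_\infty(\Omega)^d$ and $0\leq k\in L_\infty(\Gamma)$. Then there exist $h\in\cH$, a tangential field $\tau\in L_\infty(\Gamma)^d$, and a pair $(u,p)$, which belongs to $\X_q\times L_q(\Omega)$ for every $q<\infty$, solving \eqref{eq:NS} and \eqref{eq:BC} with $f+h$ in place of $f$, such that
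\begin{equation}\label{eq:tresca}
|\tau|\leq k\quad\text{and}\quad\tau\cdot u=-k|u|\quad\text{a.e. on }\Gamma.
\end{equation}
In particular, $u\in C^\beta(\overline\Omega)^d$ for all $\beta\in(0,1)$.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item As $\varepsilon\to0$, a subsequence of the solutions in Theorem \ref{thm:A} converges weakly in $W^1_2$ to a weak solution of the no-slip problem which satisfies the energy inequality. Our bound on their $C^{1,\alpha}$-norms depends on $\varepsilon$, so we make no claim about the regularity of the limit.
\item The field $h$ is locally a gradient. It is the multivalued part of the pressure, such as the mean pressure gradient in a channel, and it is the multiplier for the constraint $u\in\X_q$. It vanishes if $\Omega$ is simply connected, or if $\Omega$ is the torus and the force annihilates constants.
\item Theorem \ref{thm:B} applies to $\Div F$ for every $F\in L_q(\Omega)^{d\times d}$. For $q>d$, it gives a solution which is H\"older continuous in $\overline\Omega$. The scale invariant exponent is $q=d/2$, which we do not reach. Navier's linear friction law is also not covered, since its wall stress is not bounded a priori.
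\end{enumerate}
\end{remark}

\section{Preliminaries}\label{sec:prelim}
In this section, the constants depend only on $d$, $\Omega$, and the exponents involved.

\subsection{Div--curl and Stokes estimates}
We use Gaffney's inequality and the Hodge decomposition in $L_s$; see \cite[Sections 4 and 5]{ISS99} and \cite[Chapter 2]{Sch95}.

\begin{lemma}\label{lem:hodge}
Let $s\in(1,\infty)$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item For $v\in\V_s$, we have $\norm{v}{W^1_s}\lesssim\norm{\curl v}{s}+\norm{\Div v}{s}+\norm{v}{s}$. For $v\in\X_s$, we have $\norm{v}{W^1_s}\lesssim\norm{\curl v}{s}$.
\item Every skew-symmetric matrix field $\Theta\in L_s$ can be written as $\curl v+\Theta'$, where $\norm{v}{W^1_s}\lesssim\norm{\Theta}{s}$ and $\int_\Omega\langle\Theta',\curl\varphi\rangle\,dx=0$ for all $\varphi\in W^1_{s'}(\Omega)^d$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:stokes}
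Let $s\in(1,\infty)$ and $\ell\in\V_{s'}^*$. There is a unique $(v,p,h)\in\X_s\times L_s(\Omega)\times\cH$ such that $\int_\Omega p\,dx=0$ and
\begin{equation}\label{eq:stokes}
\int_\Omega\big(\langle\curl v,\curl\varphi\rangle-p\Div\varphi\big)\,dx=(\ell+h)(\varphi)\qquad\text{for all }\varphi\in\V_{s'}.
\end{equation}
It satisfies $\norm{v}{W^1_s}+\norm{p}{s}+\norm{h}{2}\lesssim\Vert\ell\Vert$.
\end{lemma}

\begin{proof}
By the $W^2_s$-theory of the Neumann problem, each field in $W^1_s$ splits boundedly into an element of $\X_s$, a gradient, and an element of $\cH$. The same holds for $s'$. By Lemma \ref{lem:hodge} (a) and the Hahn--Banach theorem, there is $\Theta\in L_s$ such that $\ell(\varphi)=\int\langle\Theta,\curl\varphi\rangle$ on $\X_{s'}$. By part (b) and the splitting, we may take $\Theta=\curl v$ with $v\in\X_s$. We define $p$ by $\int p\Delta\chi=-\ell(\nabla\chi)$ for all $\chi\in W^2_{s'}$ with $\partial_n\chi=0$. We define $h$ by requiring that $\ell+h$ vanish on $\cH$. Then \eqref{eq:stokes} and the estimate hold.

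If $\ell=0$, then $\curl v$ annihilates $\curl W^1_{s'}$. By part (b) with the exponent $s'$, it annihilates all of $L_{s'}$. Hence $v=0$, and then $h=0$ and $p=0$.
\end{proof}

By subtracting the projection onto $\cH$, we see that if $(v,p)\in\Z_s\times L_s$ satisfies \eqref{eq:stokes} with $h=0$ and $\int_\Omega p\,dx=0$, then
\begin{equation}\label{eq:stokes-est}
\norm{v}{W^1_s}+\norm{p}{s}\lesssim\Vert\ell\Vert+\norm{v}{1}.
\end{equation}

\subsection{Reflection across the boundary}\label{subsec:reflection}
We use a global version of the flattening and reflection in \cite[Sections 3.3 and 4.3]{DK24}. Near $\Gamma$, let $t$ be the distance to $\Gamma$, and let $z$ be coordinates of the nearest point on $\Gamma$. The Euclidean metric takes the form $dt^2+g_{ab}(z,t)\,dz^adz^b$. Glue two copies of $\overline\Omega$ along $\Gamma$, and let $t$ be negative on the second copy. We obtain a closed smooth manifold $\Sigma\supset\overline\Omega$ with the Lipschitz metric $g$ given near $\Gamma$ by $dt^2+g_{ab}(z,|t|)\,dz^adz^b$. The reflection $\iota$ that exchanges the two copies is a smooth isometry.

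Scalar functions on $\Omega$ are extended evenly. A field $v\in\V_s$ is regarded as the one-form $v_a\,dz^a+v_t\,dt$, and is extended by the pullback under $\iota$. Thus $v_a$ is even and $v_t$ is odd. Since $v_t=0$ on $\Gamma$, the extension belongs to $W^1_s(\Sigma)$. Its divergence and the norm of its exterior derivative are the even extensions of $\Div v$ and $|\curl v|$.

For $\chi\in C^\infty(\Sigma)$, set $\chi^e=(\chi+\chi\circ\iota)|_{\Omega}$. Then $\chi^e\in C^\infty(\overline\Omega)$ and $\partial_n\chi^e=0$. Since $\iota$ is an isometry, integrals over $\Omega$ involving $\chi^e$ equal the corresponding integrals over $\Sigma$ involving $\chi$. For example, $\int_\Omega p\Delta\chi^e\,dx=\int_\Sigma p\Delta_g\chi\,dV_g$. If $\Gamma=\emptyset$, we simply set $\Sigma=\Omega$ and $\chi^e=\chi$.

We compose the charts of a finite atlas with affine maps. This gives $R_0\in(0,1/2]$ and, for each $x\in\overline\Omega$, coordinates $y\in B_{R_0}$ on $\Sigma$ centered at $x$ such that
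\begin{equation}\label{eq:metric}
g_{ij}(0)=\delta_{ij},\qquad\tfrac12I\leq(g_{ij})\leq2I,\qquad|Dg_{ij}|\leq N .
\end{equation}
From now on, $B_r=\{|y|<r\}$ refers to such a chart. For $F\geq0$ on $\Omega$, let
\[
[F]_{a,R}=\sup_{x\in\overline\Omega,\ 0<r\leq R}r^{a-d}\int_{\Omega_r(x)}F .
\]
By covering, $[F]_{a,\lambda R}\leq N(\lambda)[F]_{a,R}$ for $\lambda\geq1$. The integral of $F$ over $B_r$ lies between constant multiples of its integrals over $\Omega_{r/N}(x)$ and $\Omega_{Nr}(x)$. Hence, for $R\leq R_0$,
\begin{equation}\label{eq:morrey-equiv}
N^{-1}[F]_{a,R}\leq\sup_{x\in\overline\Omega,\ 0<r\leq R}r^{a-d}\int_{B_r}F\,dy\leq N[F]_{a,R},
\end{equation}
where $N$ does not depend on $R$.

\subsection{Two inequalities in Morrey spaces}
The first inequality is proved by Hedberg's argument \cite{H72}.

\begin{lemma}\label{lem:hedberg}
Let $s\in[2,\infty)$, $v\in\V_s$, $R\leq R_0$, and $[|v|^2]_{2,R}\leq m$. Set $\cD=|Dv|+|v|$. Then
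\[
\norm{v}{2s}^2\lesssim m^{1/2}\norm{v}{W^1_s}+mR^{-2}\qquad\text{and}\qquad[|v|^4]_{4,R}\lesssim m[\cD^2]_{4,R}+m^2 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal M_R$ be the maximal function of $\cD1_\Omega$ over balls of radius at most $NR$. Let $x$ be a Lebesgue point of $v$. Poincar\'e's inequality in the chart at $x$ gives $|v(x)|\lesssim r\mathcal M_R(x)+m^{1/2}r^{-1}$ for $r\leq R$. Taking $r^2=\min\{R^2,m^{1/2}/\mathcal M_R(x)\}$, we get
\[
|v|^2\lesssim m^{1/2}\mathcal M_R+mR^{-2}\quad\text{a.e. in }\Omega.
\]
The maximal function theorem yields the first estimate. For the second, replace $R$ by $r\leq R$, square, and integrate over $\Omega_r(x)$.
\end{proof}

\begin{lemma}\label{lem:form}
Let $\lambda\geq2$, $M\geq1$, $0\leq F\leq\lambda$, and $[F]_{2,R_0}\leq M$. Then
\[
\int_\Omega Fw^2\,dx\lesssim M(\log\lambda)\norm{w}{W^1_2}^2\qquad\text{for all }w\in W^1_2(\Omega).
\]
\end{lemma}

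\begin{proof}
By extension and a partition of unity, we may assume that $w\in C_0^\infty(\R^d)$ and that $F\not\equiv0$ is supported in a fixed ball. The Newtonian potential $\mathcal U>0$ of $F$ satisfies
\[
\mathcal U\lesssim M+\sum_{j\geq0}\min\{4^{-j}\lambda,M\}\lesssim M\log\lambda .
\]
Moreover, $\int(F/\mathcal U)w^2=\int\nabla\mathcal U\cdot\nabla(w^2/\mathcal U)\leq\int|\nabla w|^2$. The two bounds prove the lemma.
\end{proof}

\section{A priori estimates for rough forces}\label{sec:apriori}
The goal of this section is the following estimate.

\begin{theorem}\label{thm:apriori}
Let $q\in[4,\infty)$ and $q>d-2$. Let $(u,p)\in\Z_q\times L_q(\Omega)$ be a solution with force $\ell\in\V_{q'}^*$, and suppose that $\norm{u}{W^1_2}+\Vert\ell\Vert\leq K$. Then
\[
\norm{u}{W^1_q}+\norm{p}{q}\leq N(d,q,\Omega,K).
\]
\end{theorem}

Throughout the section, constants depend only on $d$, $q$, $\Omega$, and $K$. By the Hahn--Banach theorem, $\ell(\varphi)=\int_\Omega(F_{ij}D_i\varphi^j+F_0\cdot\varphi)\,dx$, where $G=|F|+|F_0|$ satisfies $\norm{G}{q}\lesssim1$. We set
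\begin{gather*}
\omega=\curl u,\qquad\theta=p+\tfrac12|u|^2,\qquad\sE=|u|^2+|\theta|,\qquad\cD=|Du|+|u|,\\
M=1+[\sE]_{2,R_0},\qquad\delta=1-\frac{d-2}{q}\in(0,1).
\end{gather*}
Note that $2-d/q\geq\delta$. Since $q>d/2$, we have $\sE\in L_q$, and so $M<\infty$. The Sobolev inequality and \eqref{eq:stokes-est} with $s=d/(d-2)$ give
\begin{equation}\label{eq:E-global}
\norm{\sE}{d/(d-2)}\lesssim1 .
\end{equation}

\subsection{Averages of the head pressure}
Let $H\in W^2_{2q}(\Omega)$ satisfy $\partial_nH=0$. Then $V=Hu+\nabla H$ belongs to $\V_q$, and
\begin{equation}\label{eq:divcurlV}
\Div V=\Delta H+u\cdot\nabla H,\qquad(\curl V)_{ij}=H\omega_{ij}+u^jD_iH-u^iD_jH .
\end{equation}
We take $\varphi=V$ in \eqref{eq:weak} and use $u^iD_iu^j=u^i\omega_{ij}+D_j|u|^2/2$. The viscous term produces $H|\omega|^2+\omega_{ij}u^jD_iH$. The convection term produces $u^i\omega_{ij}V^j=-\omega_{ij}u^jD_iH$ and $-\frac12|u|^2\Div V$. Hence
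\begin{equation}\label{eq:identity}
\int_\Omega H|\omega|^2\,dx=\int_\Omega\theta(\Delta H+u\cdot\nabla H)\,dx+\ell(Hu+\nabla H).
\end{equation}

\begin{lemma}\label{lem:key}
For $x\in\overline\Omega$ and $0<r\leq R_0$, we have
\[
r^{2-d}\int_{\Omega_r(x)}\theta_+\lesssim Mr^\delta .
\]
\end{lemma}

\begin{proof}
Let $\psi$ be $r^{-d}$ times the indicator function of $\Omega_r(x)\cap\{\theta>0\}$. Consider the problem
\begin{equation}\label{eq:adjoint}
-\Delta H-u\cdot\nabla H+H=\psi\quad\text{in }\Omega,\qquad\partial_nH=0\quad\text{on }\Gamma.
\end{equation}
Since $u\in L_{2q}$ and $2q>d$, the drift term is compact from $W^2_{2q}$ to $L_{2q}$. Since $u\in\Z_q$, it drops out whenever we test with a Lipschitz function of $H$. Thus the Fredholm alternative gives a unique solution $H\in W^2_{2q}(\Omega)$. Testing with $H_-$ and with $1$ shows that $H\geq0$ and $\norm{H}{1}\lesssim1$. Put
\[
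L=\log(2/r),\qquad\rho=r^{-2(d-2)/q}=r^{2\delta-2},\qquad w=(1+H)^{1/2}.
\]

\emph{Step 1. Bounds independent of the drift.} We claim that
\begin{equation}\label{eq:w}
\norm{w}{\infty}^2\lesssim r^{2-d}\qquad\text{and}\qquad\norm{w}{W^1_2}^2\lesssim L .
\end{equation}
Let $2^*=2d/(d-2)$ and $A_k=\{H>k\}$. Testing \eqref{eq:adjoint} with $H$ gives
\[
\norm{H}{2^*}\lesssim\norm{\psi}{2d/(d+2)}\lesssim r^{(2-d)/2}.
\]
Hence $|A_{k_0}|\lesssim r^d$ for $k_0=r^{2-d}$. Testing with $(H-k)_+$ gives
\[
(l-k)|A_l|^{1/2^*}\lesssim r^{-d}|A_k|^{1/2^*+2/d}\qquad\text{for }l>k\geq0 .
\]
By Stampacchia's iteration \cite[Chapter II, Lemma B.1]{KS80}, we get $H\leq k_0+Nr^{-d}|A_{k_0}|^{2/d}\lesssim r^{2-d}$. Next, we test with $\log(1+H)$ to obtain
\[
4\int_\Omega|\nabla w|^2=\int_\Omega\frac{|\nabla H|^2}{1+H}\leq\int_\Omega\psi\log(1+H)\lesssim L .
\]
This proves \eqref{eq:w}.

\emph{Step 2. Weighted bounds for the velocity.} Let $\lambda=r^{-(d-2)^2/2}$. By \eqref{eq:E-global} and \eqref{eq:w},
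\[
\int_\Omega(\sE-\lambda)_+w^2\lesssim r^{2-d}\lambda^{-2/(d-2)}=1 .
\]
Applying Lemma \ref{lem:form} to $\min\{\sE,\lambda\}$, we conclude that
\begin{equation}\label{eq:Ew}
\int_\Omega(1+\sE)w^2\lesssim ML^2 .
\end{equation}
Lemma \ref{lem:hedberg} with $s=2$ gives $\norm{u}{4}\lesssim M^{1/2}$, and so $\norm{(1+|u|)w}{4}\lesssim M^{1/2}r^{(2-d)/2}$. Define $\mu\in(2,4]$ by $1/\mu=1/2-1/q$. Interpolation between $L_2$ and $L_4$ yields
\begin{equation}\label{eq:uw}
\norm{(1+|u|)w}{\mu}\leq\norm{(1+|u|)w}{2}^{1-4/q}\norm{(1+|u|)w}{4}^{4/q}\lesssim M^{1/2}L\rho .
\end{equation}

\emph{Step 3. The div--curl estimate.} Let $V=Hu+\nabla H$. By \eqref{eq:divcurlV} and \eqref{eq:adjoint}, $\Div V=H-\psi$ and
\[
|\curl V|+|\Div V|+|V|\lesssim H|\omega|+\psi+(1+|u|)w\,(w+|\nabla w|).
\]
Note that $1/q'=1/2+1/\mu$. We have $\norm{\psi}{q'}\lesssim r^{-d/q}\leq\rho$ and
\[
\norm{H^{1/2}}{\mu}^2\leq\norm{H}{1}^{1-2/q}\norm{H}{\infty}^{2/q}\lesssim\rho .
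\]
Therefore Lemma \ref{lem:hodge} (a), H\"older's inequality, \eqref{eq:w}, and \eqref{eq:uw} give
\[
|\ell(V)|\lesssim\norm{V}{W^1_{q'}}\lesssim\rho^{1/2}\norm{H^{1/2}\omega}{2}+M^{1/2}L^{3/2}\rho .
\]
On the other hand, \eqref{eq:identity} reads
\[
\int_\Omega\theta\psi+\int_\Omega H|\omega|^2=\int_\Omega\theta H+\ell(V).
\]
We absorb the vorticity term by Young's inequality, and bound $\int\theta H$ by \eqref{eq:Ew}. It follows that $\int\theta\psi\lesssim ML^2\rho$. Since $r^2L^2\rho=L^2r^{2\delta}\lesssim r^\delta$, the lemma is proved.
\end{proof}

\subsection{The critical Morrey estimate}
Fix $x\in\overline\Omega$, and let $U=(U_1,\dots,U_d)$ be the components of the extended one-form $u$ in the chart at $x$. By \eqref{eq:metric}, $|U|^2=(1+O(|y|))|u|^2$, and $|D_yU|+|U|$ is comparable to $\cD$. Set
\[
\Phi(r)=r^{2-d}\int_{B_r}\sE\,dy,\qquad U_*=\frac{|U\cdot y|}{|y|},\qquad a(r)=r^{2-d}\int_{B_r}\big(|\theta|+U_*^2\big)\,dy .
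\]
For $\chi\in C_0^\infty(B_{R_0})$, we take $\varphi=\nabla\chi^e$ in \eqref{eq:weak}. The viscous term vanishes. Using \eqref{eq:metric}, we obtain
\begin{equation}\label{eq:pressure}
\int\big(p\Delta\chi+U_iU_jD_{ij}\chi\big)\,dy=\int\big(b_{ij}D_{ij}\chi+b_iD_i\chi\big)\,dy,
\end{equation}
where all derivatives are Euclidean derivatives in $y$, and $b_{ij}$, $b_i$ are functions independent of $\chi$ with
\[
|b_{ij}|\lesssim|y|\sE+G,\qquad|b_i|\lesssim\sE+G .
\]

\begin{lemma}\label{lem:morrey}
We have $M\lesssim1$. Moreover, there is $R_1=R_1(d,q,\Omega,K)>0$ such that, for every $x\in\overline\Omega$ and $R\leq R_1$,
\begin{equation}\label{eq:monotone}
\sup_{r\leq R}\Phi(r)+\int_0^Ra(r)\,\frac{dr}{r}\lesssim\Phi(R)+R^\delta .
\end{equation}
\end{lemma}

\begin{proof}
Let $r\leq R/2$, $\varrho=(r^2+|y|^2)^{1/2}$, and $\chi_r=-\varrho^{4-d}/(d-4)$. Then
\[
D_{ij}\chi_r=\varrho^{2-d}\delta_{ij}-(d-2)\varrho^{-d}y_iy_j,\qquad\Delta\chi_r=\varrho^{-d}(dr^2+2|y|^2)\geq2\varrho^{2-d}.
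\]
Consequently,
\[
p\Delta\chi_r+U_iU_jD_{ij}\chi_r=\Big(p+\frac{|U|^2}{2}\Big)\Delta\chi_r-(d-2)\varrho^{-d}\Big(\frac{r^2|U|^2}{2}+(U\cdot y)^2\Big).
\]
We use \eqref{eq:pressure} with $\chi=\zeta\chi_r$, where $\zeta\in C_0^\infty(B_R)$ is a standard cut-off function equal to one on $B_{R/2}$. Note that $|D^k\chi|\lesssim|y|^{4-d-k}$ for $k=1,2$, and that $p+|U|^2/2=\theta+O(|y|\sE)$. We find
\begin{align*}
&\int_{B_{R/2}}\Big(\varrho^{2-d}|\theta|+\varrho^{-d}\big(r^2|U|^2+(U\cdot y)^2\big)\Big)\,dy\\
&\qquad\lesssim\Phi(R)+\int_{B_R}\big(\theta_++G+|y|\sE\big)|y|^{2-d}\,dy\lesssim\Phi(R)+MR^\delta .
\end{align*}
For the last inequality, we summed over dyadic annuli and used Lemma \ref{lem:key}, H\"older's inequality, and the definition of $M$ for the three terms. This requires only that $R$ be a small fixed multiple of $R_0$ or less.

The left-hand side controls $\Phi(r)$. Letting $r\to0$, Fatou's lemma shows that the same bound holds for $\int_{B_{R/2}}(|\theta|+U_*^2)|y|^{2-d}\,dy$, which controls $\int_0^{R/2}a(r)\,dr/r$. For $r\in[R/2,R]$, we have $a(r)\lesssim\Phi(r)\lesssim\Phi(R)$. Thus \eqref{eq:monotone} holds with $MR^\delta$ in place of $R^\delta$.

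By \eqref{eq:E-global}, $\Phi(r)\lesssim R^{2-d}$ for $R\leq r\leq R_0$. Taking the supremum over $x$ and using \eqref{eq:morrey-equiv}, we get $M\leq NR^{2-d}+NMR^\delta$. Since $M<\infty$, choosing $R$ small gives $M\lesssim1$. Then \eqref{eq:monotone} follows.
\end{proof}

\subsection{Smallness at small scales}
In the chart at $x$, we have
\begin{equation}\label{eq:A}
\Delta U_j=D_iA_{ij},\qquad\text{where}\quad A_{ij}=D_iU_j-D_jU_i+\delta_{ij}D_kU_k .
\end{equation}
The divergence-free condition reads $D_i(\sqrt{\det g}\,g^{ij}U_j)=0$. Hence \eqref{eq:metric} gives
\begin{equation}\label{eq:A-bound}
|A|\lesssim|\omega|+|y|\cD+|u| .
\end{equation}

\begin{lemma}\label{lem:local-energy}
There is $R_2=R_2(d,q,\Omega,K)\in(0,R_1]$ such that, for all $x\in\overline\Omega$ and $r\leq R_2$,
\[
r^{4-d}\int_{B_{r/2}}|A|^2\,dy\lesssim a(r)^{1/2}+r^\delta .
\]
\end{lemma}

\begin{proof}
For $R\leq R_1$, let $\sP=[\sE^2]_{4,R}$ and $\sQ=[\cD^2]_{4,R}$. Both are finite because $\sE,\cD\in L_q$ and $q>d/2$. Let $r\leq R$, and let $\zeta\in C_0^\infty(B_r)$ be a standard radial cut-off function equal to one on $B_{r/2}$. Then
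\[
|\Delta_g\zeta|\lesssim r^{-2}\qquad\text{and}\qquad|g^{ij}U_iD_j\zeta|\lesssim r^{-1}U_*+|u| .
\]
Therefore \eqref{eq:identity} with $H=\zeta^e$ gives
\[
\int_{B_{r/2}}|\omega|^2\,dy\lesssim\int_{B_r}|\theta|\big(r^{-2}+r^{-1}U_*+|u|\big)\,dy+\int_{B_r}G\big(\cD+r^{-1}|u|+r^{-2}\big)\,dy .
\]
We have $r^{4-d}\int_{B_r}G^2\lesssim r^{2\delta}$, and $a(r)\lesssim\Phi(r)\lesssim1$ by Lemma \ref{lem:morrey}. The Cauchy--Schwarz inequality and \eqref{eq:A-bound} now yield
\begin{equation}\label{eq:A-est}
r^{4-d}\int_{B_{r/2}}|A|^2\,dy\lesssim\big(1+\sP^{1/2}\big)\big(a(r)^{1/2}+r\big)+r^\delta\big(1+\sQ^{1/2}\big)+r^2\sQ .
\end{equation}
It remains to bound $\sP$ and $\sQ$. Caccioppoli's inequality for \eqref{eq:A} gives
\[
\int_{B_{r/4}}|D_yU|^2\,dy\lesssim\int_{B_{r/2}}\big(|A|^2+r^{-2}|U|^2\big)\,dy.
\]
Taking the supremum over $x$ and $r\leq R$, we obtain
\begin{equation}\label{eq:Q}
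\sQ\lesssim1+\sP^{1/2}+\sQ^{1/2}+R^2\sQ .
\end{equation}
Next, \eqref{eq:pressure} says that $\Delta p=D_{ij}(b_{ij}-U_iU_j)-D_ib_i$. We write $p$ in $B_r$ as a sum of potentials and a harmonic function. The Calder\'on--Zygmund estimate and the mean value property give
\[
\int_{B_{r/2}}p^2\,dy\lesssim\int_{B_r}\big(|u|^4+r^2\sE^2+G^2\big)\,dy+r^{-d}\Big(\int_{B_r}\sE\,dy\Big)^2 .
\]
By Lemmas \ref{lem:hedberg} and \ref{lem:morrey}, $[|u|^4]_{4,R}\lesssim1+\sQ$. Hence
\begin{equation}\label{eq:P}
\sP\lesssim1+\sQ+R^2\sP .
\end{equation}
If $R=R_2$ is small, then \eqref{eq:Q} and \eqref{eq:P} imply $\sP+\sQ\lesssim1$. The lemma now follows from \eqref{eq:A-est}.
\end{proof}

\begin{lemma}\label{lem:small}
For every $m>0$, there is $r_0=r_0(m,d,q,\Omega,K)\in(0,R_0]$ such that $[\sE]_{2,r_0}\leq m$.
\end{lemma}

\begin{proof}
Fix $x\in\overline\Omega$ and $r\leq R_2$. By \eqref{eq:A}, we can write $U=U'+U''$ in $B_{r/2}$, where $U''$ is harmonic, $U'$ vanishes on $\partial B_{r/2}$, and $\norm{U'}{L_2(B_{r/2})}\lesssim r\norm{A}{L_2(B_{r/2})}$. By Lemma \ref{lem:local-energy},
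\[
r^{2-d}\int_{B_{r/2}}|U'|^2\,dy\lesssim a(r)^{1/2}+r^\delta\lesssim1 .
\]
Since $\Phi(r)\lesssim1$, the mean value property gives $|U''|\lesssim r^{-1}$ in $B_{r/4}$. For $\kappa\leq1/4$, these bounds control the contribution of $|u|^2$ to $\Phi(\kappa r)$. The contribution of $|\theta|$ is at most $\kappa^{2-d}a(r)$. Applying \eqref{eq:monotone} with $R=\kappa r$, we get
\begin{equation}\label{eq:small}
\sup_{r'\leq\kappa r}\Phi(r')\lesssim\kappa^2+\kappa^{2-d}\big(a(r)^{1/2}+r^\delta\big).
\end{equation}
Let $R\leq R_2$ and $\eta\in(0,1)$. By \eqref{eq:monotone}, there is $r\in[\eta R,R]$, depending on $x$, such that $a(r)\lesssim1/|\log\eta|$. We choose first $\kappa$, and then $R$ and $\eta$, so that the right-hand side of \eqref{eq:small} is as small as we wish. These choices do not depend on $x$. By \eqref{eq:morrey-equiv}, the lemma holds with $r_0=\kappa\eta R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:apriori}}
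\begin{proof}[Proof of Theorem \ref{thm:apriori}]
By \eqref{eq:stokes-est} and Lemmas \ref{lem:hedberg} and \ref{lem:small},
\[
\norm{u}{W^1_q}+\norm{p}{q}\leq N+N\norm{u}{2q}^2\leq N+Nm^{1/2}\norm{u}{W^1_q}+Nmr_0^{-2},
\]
where $N$ does not depend on $m$. It suffices to choose $m$ so that $Nm^{1/2}\leq1/2$.
\end{proof}

For the fixed point arguments, we need the following form of the theorem.

\begin{corollary}\label{cor:t}
Theorem \ref{thm:apriori} remains true if the convection term in \eqref{eq:weak} is multiplied by $t\in(0,1]$. The constant does not depend on $t$.
\end{corollary}

\begin{proof}
The pair $(tu,tp)$ is a solution with force $t\ell$. Hence $\norm{tu}{2q}\lesssim1$. By \eqref{eq:stokes-est} and the compactness of the embedding $W^1_q\subset L_{2q}$,
\[
\norm{u}{W^1_q}+\norm{p}{q}\leq N+N\norm{tu}{2q}\norm{u}{2q}\leq N+\tfrac12\norm{u}{W^1_q}+N\norm{u}{2}.
\]
This proves the corollary.
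\end{proof}

We will use Schaefer's theorem: a continuous compact map $\cT$ of a Banach space has a fixed point if the solutions of $u=t\cT u$, $t\in(0,1]$, form a bounded set.

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}
In this section, $\Omega\subset\R^d$ is a smooth bounded domain, $\alpha\in(0,1/d)$, and $s=d/(d-1)$. Unless stated otherwise, constants depend only on $\Omega$ and $\alpha$. We write $(\cdot,\cdot)$ for the $L_2(\Gamma)$ pairing.

\subsection{The wall stress operator}
We first remove the kernel $\cH$ by a friction of finite rank. Let $\{h_i\}$ be a basis of $\cH$, and set
\[
\cB v=\sum_i(v,h_i)h_i|_\Gamma,\qquad\fb(v,\varphi)=\int_\Omega\langle\curl v,\curl\varphi\rangle\,dx+(\cB v,\varphi).
\]
If $v\in\Z_2$ and $\fb(v,v)=0$, then $v\in\cH$ and $v=0$ on $\Gamma$. Hence $v=0$ by \eqref{eq:app-energy}. By Lemma \ref{lem:hodge} (a) and compactness, $\fb$ is coercive on $\Z_2$. For a field $f$ in $\Omega$ and a tangential field $\tau$ on $\Gamma$, let $v=Sf+P\tau\in\Z_2$ be the solution of
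\begin{equation}\label{eq:SP}
\fb(v,\varphi)=\int_\Omega f\cdot\varphi\,dx+(\tau,\varphi)\qquad\text{for all }\varphi\in\Z_2 .
\end{equation}
This is the Stokes system with $v\cdot n=0$ and $\sigma(v)+\cB v=\tau$ on $\Gamma$.

We use the following facts from the Boutet de Monvel calculus \cite{B71,J96}. The solution operators of a regular elliptic boundary value problem, taken modulo its kernel and cokernel, belong to the calculus, and the calculus is closed under composition. The trace of a Poisson operator is a classical pseudodifferential operator on $\Gamma$. All of these operators act on Sobolev, Besov, and H\"older spaces according to their orders.

\begin{lemma}\label{lem:DtN}
\leavevmode
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The operator $S$ is bounded from $L_r(\Omega)$ to $W^2_r(\Omega)$ for $r\in(1,\infty)$, with pressure in $W^1_r(\Omega)$. The operator $P$ is bounded from $C^\beta(\Gamma)$ to $C^{1,\beta}(\overline\Omega)$ for $\beta\in(0,1)$, with pressure in $C^\beta(\overline\Omega)$.
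\item The map $T\tau=(P\tau)|_\Gamma$ is an invertible symmetric pseudodifferential operator of order $-1$ on tangential fields. Its inverse $\Lambda$ is a symmetric pseudodifferential operator of order $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ solve \eqref{eq:SP}. Let $z$ be the solution, orthogonal to $\cH$, of the Hodge Laplace problem with absolute boundary conditions
\[
-\Delta z=f\quad\text{in }\Omega,\qquad z\cdot n=0\quad\text{and}\quad\sigma(z)=\tau-\cB v\quad\text{on }\Gamma .
\]
This problem is regular elliptic \cite[Sections 1.6 and 2.2]{Sch95}. Its compatibility condition follows by taking $\varphi\in\cH$ in \eqref{eq:SP}. Let $\chi$ solve $\Delta\chi=\Div z$ with $\partial_n\chi=0$. Then $v-(z-\nabla\chi)\in\cH$, and the pressure is $-\Div z$. Since $\cB$ has smooth range, smooth data give a smooth $v$. By the symmetry of $\fb$,
\[
(v,h_i)=\int_\Omega f\cdot Ph_i\,dx+(\tau,Ph_i),\qquad\int_\Omega v\cdot h_i\,dx=\int_\Omega f\cdot Sh_i\,dx+(\tau,Sh_i).
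\]
Thus $\cB v$ and the $\cH$-component of $v$ depend on $(f,\tau)$ through smooth kernels. It follows that $S$ and $P$ belong to the calculus. This proves (a), and shows that $T$ is a classical pseudodifferential operator of order $-1$.

Every tangential field in $W^{1/2}_2(\Gamma)$ is the trace of an element of $\Z_2$. Hence $(T\tau,\tau)=\fb(P\tau,P\tau)$ is comparable to $\norm{\tau}{W^{-1/2}_2(\Gamma)}^2$. So $T$ is a symmetric isomorphism from $W^{-1/2}_2$ onto $W^{1/2}_2$. In particular, it is elliptic, and its inverse is a pseudodifferential operator of order $1$.
\end{proof}

\subsection{A feedback law on the wall}
Let $Y$ be the space of tangential fields in $W^{1+\alpha}_s(\Gamma)$. Suppose that a flow has the slip velocity $\phi\in Y$. Applying the stress $-\Lambda\psi$ changes the slip velocity to $\phi-\psi$. The power dissipated by this stress is
\[
\mathcal W(\psi,\phi)=(\Lambda\psi,\phi-\psi).
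\]
We want to choose $\psi$ so that $\Lambda\psi$ is bounded, $\psi=\phi$ on most of $\Gamma$, and $\mathcal W$ is almost nonnegative. We begin with a smooth approximation.

\begin{lemma}\label{lem:smoothing}
Let $\cK\subset Y$ be compact and $\mu>0$. There is a continuous map $\Psi_0$ from $\cK$ into a finite dimensional space of smooth tangential fields such that
\begin{equation}\label{eq:smoothing}
\norm{\psi-\phi}{Y}<\mu\qquad\text{and}\qquad\mathcal W(\psi,\phi)>-\mu
\end{equation}
for all $\phi\in\cK$ and $\psi=\Psi_0\phi$.
\end{lemma}

\begin{proof}
We first find a smooth $\psi$ satisfying \eqref{eq:smoothing} for one given $\phi\in Y$. Let $\Pi$ be the projection onto the tangent space. Let $\mathcal A=(1-\Delta_\Gamma)^{1/2}$ and $\phi_t=e^{t\Delta_\Gamma}\phi$, where the operators act on Cartesian components. Set $m_t^2=(\mathcal A\phi_t,\phi_t)$, which is nonincreasing in $t$.

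If $m_t$ stays bounded as $t\to0$, then $\phi\in W^{1/2}_2(\Gamma)$. In this case, $\Pi\phi_t\to\phi$ in both $Y$ and $W^{1/2}_2$, and we take $\psi=\Pi\phi_t$ with $t$ small.

Suppose that $m_t\to\infty$. Fix a smooth tangential $\psi_*$ with $\norm{\psi_*-\phi}{Y}<\mu$, and let
\[
\chi_t=m_t^{-3/2}\,T\Pi\mathcal A\phi_{2t}.
\]
The operator $T\Pi\mathcal A$ has order zero. Hence
\[
\norm{\chi_t}{Y}\lesssim m_t^{-3/2}\norm{\phi}{Y},\qquad\norm{\chi_t}{W^{1/2}_2}\lesssim m_t^{-1/2},\qquad(\Lambda\chi_t,\phi)=m_t^{1/2}.
\]
It follows that
\[
\mathcal W(\psi_*+\chi_t,\phi)=\mathcal W(\psi_*,\phi)+m_t^{1/2}-2(\Lambda\psi_*,\chi_t)-(\Lambda\chi_t,\chi_t)\to\infty .
\]
So $\psi=\psi_*+\chi_t$ satisfies \eqref{eq:smoothing} for small $t$.

For a fixed smooth $\psi$, condition \eqref{eq:smoothing} is open in $\phi$. For a fixed $\phi$, it is convex in $\psi$ because $\Lambda$ is positive. We cover $\cK$ by finitely many open sets, on each of which a single field $\psi_j$ works. With a subordinate partition of unity $\{\pi_j\}$, the map $\Psi_0\phi=\sum_j\pi_j(\phi)\psi_j$ has the required properties.
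\end{proof}

Next we need a Lusin-type truncation which depends continuously on the function.

\begin{lemma}\label{lem:truncation}
For $\lambda>0$, there is a continuous map $\mathcal C_\lambda$ from $Y$ into the tangential fields in $C^1(\Gamma)$ such that
\[
\norm{\mathcal C_\lambda e}{C^{1,\alpha}(\Gamma)}\lesssim\lambda\qquad\text{and}\qquad|\{\mathcal C_\lambda e\neq e\}|\lesssim\lambda^{-s}\norm{e}{Y}^s .
\]
\end{lemma}

\begin{proof}
By a partition of unity and local tangent frames, it suffices to treat scalar functions supported in a fixed compact subset of a chart in $\R^{d-1}$. We use an orthogonal basis of compactly supported, sufficiently smooth wavelets $w_{jk}$, $j\geq j_0$, normalized in $L_\infty$. Here $w_{jk}$ is supported in a cube of side comparable to $2^{-j}$, and the level $j_0$ includes the scaling functions. We take $j_0$ so large that all wavelets meeting the compact set are supported in the chart. For $e=\sum c_{jk}w_{jk}$, we have the norm equivalences \cite[Chapter 6]{M92}
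\[
\norm{e}{W^{1+\alpha}_s}^s\approx\sum_{j,k}2^{-j(d-1)}\big(2^{j(1+\alpha)}|c_{jk}|\big)^s,\qquad\norm{e}{C^{1,\alpha}}\approx\sup_{j,k}2^{j(1+\alpha)}|c_{jk}| .
\]
Define $\mathcal C_\lambda e$ by replacing each $c_{jk}$ by the nearest point of the interval $[-\lambda2^{-j(1+\alpha)},\lambda2^{-j(1+\alpha)}]$. The first estimate is immediate. The new coefficients depend continuously on $e$, and the series converges in $C^1$ uniformly in $e$. Hence $\mathcal C_\lambda$ is continuous. Finally, $\mathcal C_\lambda e=e$ a.e. outside the supports of those $w_{jk}$ for which $2^{j(1+\alpha)}|c_{jk}|>\lambda$. Chebyshev's inequality gives the second estimate.
\end{proof}

\begin{lemma}\label{lem:feedback}
Let $\cK\subset Y$ be compact and $\eta>0$. There is a continuous map $\Psi$ from $\cK$ into the tangential fields in $C^1(\Gamma)$, whose range is bounded in $C^{1,\alpha}(\Gamma)$, such that
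\[
|\{\Psi\phi\neq\phi\}|\leq\eta\qquad\text{and}\qquad\mathcal W(\Psi\phi,\phi)\geq-\eta\qquad\text{for all }\phi\in\cK .
\]
\end{lemma}

\begin{proof}
Let $\lambda,\mu\in(0,1)$, and let $\Psi_0$ be given by Lemma \ref{lem:smoothing}. We define
\[
\psi_0=\Psi_0\phi,\qquad e=\phi-\psi_0,\qquad\psi_1=\mathcal C_\lambda e,\qquad\Psi\phi=\psi_0+\psi_1 .
\]
Then $\Psi$ is continuous, its range is bounded in $C^{1,\alpha}$, and $|\{\Psi\phi\neq\phi\}|\lesssim(\mu/\lambda)^s$. By Lemma \ref{lem:DtN} (b), $\norm{\Lambda\psi_1}{L_\infty(\Gamma)}\lesssim\lambda$. By the symmetry of $\Lambda$,
\[
\mathcal W(\Psi\phi,\phi)=\mathcal W(\psi_0,\phi)+(\Lambda\psi_1,e-\psi_1-\psi_0)\geq-\mu-N\lambda\big(1+\norm{\phi}{L_1(\Gamma)}\big).
\]
We first choose $\lambda$ small, and then choose $\mu$ much smaller than $\lambda$.
\end{proof}

\subsection{Construction of the solution}
\begin{proof}[Proof of Theorem \ref{thm:A}]
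Let $q=2d$ and $\eta\in(0,1)$. By coercivity, there is $K_0=K_0(\Omega,\norm{f}{2})$ such that, for $v\in\Z_2$,
\begin{equation}\label{eq:K0}
\fb(v,v)\leq\norm{f}{2}\norm{v}{2}+1\quad\Longrightarrow\quad\norm{v}{W^1_2}\leq K_0 .
\end{equation}
For $v\in\Z_q$, we set
\[
c(v)=\frac{K_0^2}{\max\{K_0^2,\norm{v}{W^1_2}^2\}},\qquad w(v)=S\big(f-c(v)(v\cdot\nabla)v\big).
\]
By the Sobolev inequality, $\norm{c(v)(v\cdot\nabla)v}{s}\lesssim K_0^2$. By Lemma \ref{lem:DtN} (a), the traces $w(v)|_\Gamma$ are bounded in $W^{2-1/s}_s(\Gamma)=W^{1+1/d}_s(\Gamma)$. Since $\alpha<1/d$, they lie in a compact set $\cK\subset Y$ which does not depend on $v$. Let $\Psi$ be given by Lemma \ref{lem:feedback}, and define
\[
\cT v=w(v)-P\Lambda\Psi\big(w(v)|_\Gamma\big).
\]
The map $w$ is continuous from $\Z_q$ to $W^2_q$ and is bounded on bounded sets. The second term is bounded in $C^{1,\alpha}(\overline\Omega)$. It is continuous with values in $C^{1,\alpha/2}(\overline\Omega)$, because $\Psi$ is continuous into $C^{1,\alpha/2}(\Gamma)$ by interpolation. Hence $\cT$ is a continuous compact map of $\Z_q$.

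Suppose that $u=t\cT u$ with $t\in(0,1]$. Write $\phi=w(u)|_\Gamma$ and $\psi=\Psi\phi$. Then $u|_\Gamma=t(\phi-\psi)$ and
\[
\fb(u,\varphi)+t\,c(u)\int_\Omega(u\cdot\nabla)u\cdot\varphi\,dx=t\int_\Omega f\cdot\varphi\,dx-t(\Lambda\psi,\varphi)\qquad\text{for all }\varphi\in\Z_2 .
\]
Taking $\varphi=u$, we obtain
\begin{equation}\label{eq:energy-A}
\fb(u,u)=t\int_\Omega f\cdot u\,dx-t^2\mathcal W(\psi,\phi)\leq t\int_\Omega f\cdot u\,dx+\eta .
\end{equation}
By \eqref{eq:K0}, $\norm{u}{W^1_2}\leq K_0$, and so $c(u)=1$. Thus $u$ and its pressure satisfy \eqref{eq:weak}, with the convection term multiplied by $t$, for the force
\[
\ell(\varphi)=t\int_\Omega f\cdot\varphi\,dx-(\cB u+t\Lambda\psi,\varphi).
\]
The wall stress $\cB u+t\Lambda\psi$ is bounded in $L_\infty(\Gamma)$, independently of $t$ and $u$. Hence $\ell$ is uniformly bounded in $\V_{q'}^*$, and Corollary \ref{cor:t} bounds $u$ in $\Z_q$. By Schaefer's theorem, $\cT$ has a fixed point $u$.

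This fixed point solves \eqref{eq:NS}. Since $W^2_q\subset C^{1,1/2}$, Lemma \ref{lem:DtN} (a) shows that $(u,p)\in C^{1,\alpha}(\overline\Omega)^d\times C^\alpha(\overline\Omega)$. Since $f-(u\cdot\nabla)u$ is bounded, the interior Stokes estimate gives $u\in W^2_{r,\mathrm{loc}}$ for all $r<\infty$. The set $E=\{x\in\Gamma:u(x)\neq0\}$ agrees with $\{\Psi\phi\neq\phi\}$ up to a null set, so $|E|\leq\eta$. By H\"older's inequality and the trace embedding of $W^1_2(\Omega)$ into $L_{2(d-1)/(d-2)}(\Gamma)$,
\[
\int_\Gamma|u|^2\,dS\lesssim\eta^{1/(d-1)}K_0^2 .
\]
Combining this with \eqref{eq:app-energy} and \eqref{eq:energy-A}, we arrive at
\[
\int_\Omega|Du|^2\,dx\leq\int_\Omega f\cdot u\,dx+\eta+N\eta^{1/(d-1)}K_0^2 .
\]
The theorem follows by choosing $\eta$ small in terms of $\varepsilon$.
\end{proof}

\section{Proofs of Theorems \ref{thm:B} and \ref{thm:C}}\label{sec:BC}
Both theorems follow from an existence result for variational inequalities.

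\begin{proposition}\label{prop:VI}
Let $q\in[4,\infty)$ and $q>d-2$. Let $J:\V_{q'}\to\R$ be convex and Lipschitz with constant $K$. Then there exist $(u,p)\in\X_q\times L_q(\Omega)$, $h\in\cH$, and $\xi\in\partial J(u)$ such that $(u,p)$ is a solution with force $h-\xi$. Moreover,
\[
\norm{u}{W^1_q}+\norm{p}{q}+\norm{h}{2}\leq N(d,q,\Omega,K).
\]
\end{proposition}

\begin{proof}
For $v\in L_{2q}(\Omega)^d$, let $\cT v$ be the unique minimizer in $\X_2$ of
\[
w\mapsto\int_\Omega\Big(\frac12|\curl w|^2-v^iv^jD_iw^j\Big)\,dx+J(w).
\]
It exists by Lemma \ref{lem:hodge} (a). Since $J$ is continuous on $\V_{q'}\supset\X_2$, there is $\xi\in\partial J(\cT v)\subset\V_{q'}^*$ with $\Vert\xi\Vert\leq K$ such that
\[
\int_\Omega\langle\curl\cT v,\curl\varphi\rangle\,dx=\int_\Omega v^iv^jD_i\varphi^j\,dx-\xi(\varphi)\qquad\text{for all }\varphi\in\X_2 .
\]
The right-hand side defines an element of $\V_{q'}^*$. By Lemma \ref{lem:stokes} and uniqueness in $\X_2$, we have $\cT v\in\X_q$ and $\norm{\cT v}{W^1_q}\lesssim\norm{v}{2q}^2+K$. By the monotonicity of $\partial J$,
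\[
\norm{\cT v_1-\cT v_2}{W^1_2}\lesssim\norm{v_1\otimes v_1-v_2\otimes v_2}{2}.
\]
Since $W^1_q$ embeds compactly in $L_{2q}$, the map $\cT$ is continuous and compact on $L_{2q}(\Omega)^d$.

Suppose that $u=t\cT u$ with $t\in(0,1]$. By Lemma \ref{lem:stokes}, there are $p$ and $h\in\cH$ such that $(u,p)$ satisfies \eqref{eq:weak}, with the convection term multiplied by $t$, for the force $h-t\xi$. Testing with $u$ gives $\norm{u}{W^1_2}\lesssim K$. Testing with $h$ then gives $\norm{h}{2}\lesssim K+K^2$. Corollary \ref{cor:t} now bounds $u$ in $W^1_q$ and $p$ in $L_q$, uniformly in $t$. Schaefer's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Apply Proposition \ref{prop:VI} with $J=-\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We apply Proposition \ref{prop:VI} with $q=2d$ and
\[
J(v)=\int_\Gamma k|v|\,dS-\int_\Omega f\cdot v\,dx .
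\]
The trace map is bounded from $\V_{q'}$ to the tangential fields in $L_1(\Gamma)$. By the chain rule for subdifferentials, every $\xi\in\partial J(u)$ has the form
\[
-\xi(\varphi)=\int_\Omega f\cdot\varphi\,dx+\int_\Gamma\tau\cdot\varphi\,dS,
\]
where $\tau$ is tangential and satisfies \eqref{eq:tresca}. We thus obtain a solution with $u\in W^1_{2d}\subset L_\infty$. Since $u\otimes u$, $f$, and $\tau$ are bounded, the existence and uniqueness assertions of Lemma \ref{lem:stokes} show that $(u,p)\in\X_q\times L_q(\Omega)$ for every $q<\infty$.
\end{proof}

\appendix
\section{Wall vorticity and shear stress}\label{sec:app}
Let $u$ be smooth with $u\cdot n=0$ on $\Gamma$, and let $2\mathbb D(u)_{ij}=D_iu^j+D_ju^i$. For a tangent vector $e$, differentiating $u\cdot n=0$ along $e$ and using the symmetry of the shape operator, we get
\begin{equation}\label{eq:app-tan}
n\cdot(e\cdot\nabla)u=-u\cdot(e\cdot\nabla)n=-e\cdot(u\cdot\nabla)n .
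\end{equation}
Since $\sigma(u)\cdot e=2e\cdot\mathbb D(u)n-2n\cdot(e\cdot\nabla)u$ and $\sigma(u)$ is tangential, it follows that
\[
\sigma(u)=[2\mathbb D(u)n]_{\mathrm{tan}}+2(u\cdot\nabla)n .
\]
Thus $\sigma(u)$ is the shear stress wherever $u=0$ or $\Gamma$ is flat. In a periodic channel, \eqref{eq:tresca} is therefore exactly the slip condition of friction type in \cite{F94}. On a curved wall, the two laws differ by the curvature term at the points where the fluid slips.

Finally, $|Du|^2=|\curl u|^2+D_iu^jD_ju^i$. If $\Div u=0$, then integration by parts and \eqref{eq:app-tan} with $e=u$ give
\begin{equation}\label{eq:app-energy}
\int_\Omega|Du|^2\,dx=\int_\Omega|\curl u|^2\,dx-\int_\Gamma u\cdot(u\cdot\nabla)n\,dS .
\end{equation}
By density, this identity holds for all $u\in\Z_2$.

\begin{thebibliography}{99}

\bibitem{AF84}
E.~Acerbi and N.~Fusco, \emph{Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. \textbf{86} (1984), 125--145.

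\bibitem{B71}
L.~Boutet de Monvel, \emph{Boundary problems for pseudo-differential operators}, Acta Math. \textbf{126} (1971), 11--51.

\bibitem{DK24}
H.~Dong and H.~Kwon, \emph{Nonstationary Stokes equations on a domain with curved boundary under slip boundary conditions}, arXiv:2408.17321, 2024.

\bibitem{DS12}
H.~Dong and R.~M. Strain, \emph{On partial regularity of steady-state solutions to the 6D Navier--Stokes equations}, Indiana Univ. Math. J. \textbf{61} (2012), 2211--2229.

\bibitem{FS09}
R.~Farwig and H.~Sohr, \emph{Existence, uniqueness and regularity of stationary solutions to inhomogeneous Navier--Stokes equations in $\R^n$}, Czechoslovak Math. J. \textbf{59} (2009), 61--79.

\bibitem{FR94a}
J.~Frehse and M.~R\r{u}\v{z}i\v{c}ka, \emph{On the regularity of the stationary Navier--Stokes equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{21} (1994), 63--95.

\bibitem{FR94b}
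J.~Frehse and M.~R\r{u}\v{z}i\v{c}ka, \emph{Regularity for the stationary Navier--Stokes equations in bounded domains}, Arch. Rational Mech. Anal. \textbf{128} (1994), 361--380.

\bibitem{FR95a}
J.~Frehse and M.~R\r{u}\v{z}i\v{c}ka, \emph{Existence of regular solutions to the stationary Navier--Stokes equations}, Math. Ann. \textbf{302} (1995), 699--717.

\bibitem{FR95b}
J.~Frehse and M.~R\r{u}\v{z}i\v{c}ka, \emph{Regular solutions to the steady Navier--Stokes equations}, Navier--Stokes equations and related nonlinear problems, Plenum, New York, 1995, pp.~131--139.

\bibitem{FR96}
J.~Frehse and M.~R\r{u}\v{z}i\v{c}ka, \emph{Existence of regular solutions to the steady Navier--Stokes equations in bounded six-dimensional domains}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{23} (1996), 701--719.

\bibitem{F94}
H.~Fujita, \emph{A mathematical analysis of motions of viscous incompressible fluid under leak or slip boundary conditions}, RIMS K\^oky\^uroku \textbf{888} (1994), 199--216.

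\bibitem{G79}
C.~Gerhardt, \emph{Stationary solutions to the Navier--Stokes equations in dimension four}, Math. Z. \textbf{165} (1979), 193--197.

\bibitem{GM82}
M.~Giaquinta and G.~Modica, \emph{Nonlinear systems of the type of the stationary Navier--Stokes system}, J. Reine Angew. Math. \textbf{330} (1982), 173--214.

\bibitem{GLWX26}
C.~Gui, H.~Liu, Y.~Wang, and C.~Xie, \emph{Self-similar solutions to the steady Navier--Stokes equations in arbitrarily high dimensions}, arXiv:2610.09840, 2026.

\bibitem{H72}
L.~I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

\bibitem{ISS99}
T.~Iwaniec, C.~Scott, and B.~Stroffolini, \emph{Nonlinear Hodge theory on manifolds with boundary}, Ann. Mat. Pura Appl. (4) \textbf{177} (1999), 37--115.

\bibitem{J96}
J.~Johnsen, \emph{Elliptic boundary problems and the Boutet de Monvel calculus in Besov and Triebel--Lizorkin spaces}, Math. Scand. \textbf{79} (1996), 25--85.

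\bibitem{K04}
K.~Kang, \emph{On regularity of stationary Stokes and Navier--Stokes equations near boundary}, J. Math. Fluid Mech. \textbf{6} (2004), 78--101.

\bibitem{KS80}
D.~Kinderlehrer and G.~Stampacchia, \emph{An introduction to variational inequalities and their applications}, Academic Press, New York, 1980.

\bibitem{LW21}
S.~Li and W.~Wang, \emph{Interior and boundary regularity criteria for the 6D steady Navier--Stokes equations}, arXiv:2110.13791, 2021.

\bibitem{LY22}
Y.~Y. Li and Z.~Yang, \emph{Regular solutions of the stationary Navier--Stokes equations on high dimensional Euclidean space}, Comm. Math. Phys. \textbf{394} (2022), 711--734.

\bibitem{M26}
Q.~Ma, \emph{Homogeneous solutions of the stationary Navier--Stokes equations in arbitrary dimension}, arXiv:2610.11301, 2026.

\bibitem{M92}
Y.~Meyer, \emph{Wavelets and operators}, Cambridge University Press, Cambridge, 1992.

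\bibitem{S04}
N.~Saito, \emph{On the Stokes equation with the leak and slip boundary conditions of friction type: regularity of solutions}, Publ. Res. Inst. Math. Sci. \textbf{40} (2004), 345--383.

\bibitem{Sch95}
G.~Schwarz, \emph{Hodge decomposition---a method for solving boundary value problems}, Lecture Notes in Math., vol. 1607, Springer, Berlin, 1995.

\bibitem{S88}
M.~Struwe, \emph{On partial regularity results for the Navier--Stokes equations}, Comm. Pure Appl. Math. \textbf{41} (1988), 437--458.

\bibitem{S95}
M.~Struwe, \emph{Regular solutions of the stationary Navier--Stokes equations on $\R^5$}, Math. Ann. \textbf{302} (1995), 719--741.

\bibitem{WY26}
W.~Wang and G.~Yang, \emph{Regular solutions of the stationary Navier--Stokes equations in arbitrarily high dimensions}, arXiv:2609.24206, 2026.

\end{thebibliography}

\end{document}
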